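\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}

\title{Intrinsic Formality of Parabolic Category $\mathcal O$\\ and of Arc Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
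\maketitle

\begin{abstract}
We determine for which flag varieties $G/P$ the Koszul algebra governing the
principal block of parabolic category $\mathcal O$ is intrinsically formal.
This happens exactly when the Schubert varieties form a chain or
$G/P=\bbP^1\times\bbP^1$. In particular, the analogue of Stroppel's conjecture
fails for the type $D$ arc algebra $\bbD_n$ for every $n\geq4$. For extended
Khovanov arc algebras we find all the arities in which the conjectured
vanishing fails. The main construction perturbs the morphisms of degree one
between intersection cohomology modules.
\end{abstract}

\tableofcontents

\section*{Introduction}

To identify a category of geometric origin with a category of modules, one often
has to show that some dg algebra is formal. Occasionally this can be seen from
the cohomology alone. A graded algebra $A$ is called \emph{intrinsically formal}
if every dg algebra with cohomology $A$ is formal. A sufficient condition is the
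vanishing of the Hochschild cohomology groups $\HH^{i,2-i}(A)$ for $i\geq3$,
which contain the obstructions to removing a higher product of arity $i$.
Seidel and Thomas \cite{ST} used this condition for the zigzag algebras of type
$A$.

Let $X=G/P$ be a flag variety of dimension $d$. The perverse sheaves on $X$ that
are constructible along the Schubert cells are the modules over a Koszul algebra
$A$, which also describes the principal block of parabolic category
$\mathcal O$. For the Grassmannian $\Gr(m,m+n)$ this is the extended Khovanov
arc algebra $K_m^n$ \cite{BS}. For the variety $\OG(n,2n)$ of maximal isotropic
subspaces (of one family) it is the type $D$ arc algebra $\bbD_n$ \cite{ES}. The
subject of this paper is the question of when $A$ is intrinsically formal.

With symplectic Khovanov homology in mind, Stroppel \cite{St} conjectured that
the groups above vanish for $K_m^n$. The formality statements needed in
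symplectic geometry were later proved by other means \cite{AS,MS}. Barmeier and
Wang \cite{BW} then disproved the conjecture for all $m,n\geq2$. Working with
explicit quiver presentations, they found a non-trivial deformation of arity
$2mn-4$. In type $D$, Grimont \cite{Gr} has recently given a quiver presentation
and taken up intrinsic formality for the algebra $\bbD_4$. We know of no answer
for larger $n$, or for a general $G/P$.

We answer the question for all $G/P$. Let $a$ be the smallest integer such that
$X$ has at least two Schubert varieties of dimension $a$, and put $a=d$ if there
is none. We show in Theorem~\ref{main} that
\[
A\text{ is intrinsically formal}\iff d-a\leq1 ,
\]
and that in all other cases the largest $i$ with $\HH^{i,2-i}(A)\neq0$ is
$i=2d-2a$. For Grassmannians this is the arity found in \cite{BW}, and we claim
nothing new for them in arities $\geq 2mn-4$. We do prove, in
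Theorem~\ref{arc}, that for $K_m^n$ the vanishing fails in \emph{every} even
arity from $4$ to $2mn-4$. For $\bbD_n$ it fails in every even arity from $6$ to
$n(n-1)-6$.

As in \cite{BW}, we deform the Koszul dual $E$ of $A$. For Grassmannians,
Patimo \cite{Pa} regards each Dyck strip as a morphism of degree
one between the intersection cohomology modules of two Schubert varieties, and
obtains a basis of $E$ by composing these morphisms. We use this basis to
write down the deformed relations in that case.

For a Grassmannian our deformation perturbs a single generator, the one attached to the corner
box of the rectangle. The new algebra is as large as $E$ because it is again an
endomorphism algebra, this time over a noncommutative version of the ring
$H^\bullet(X)$. Exactly one relation between Dyck strips changes, and the
correction is a multiple of one element of Patimo's basis
(Corollary~\ref{dyck}). The same perturbation makes sense for every $G/P$. The
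vanishing above arity $2d-2a$ follows from the hard Lefschetz theorem.

Some further ideas are borrowed. The noncommutative ring is a socle deformation
in the spirit of \cite{SY}. In Section~\ref{secarc} we use the deformation
formula of Coll, Gerstenhaber and Giaquinto \cite{CGG}, and the action of vector
fields on Bott--Samelson bimodules, due in type $A$ to Khovanov and Rozansky
\cite{KR}.

We work over $\bbC$ throughout. We do not compute the dimensions of the non-zero
groups, and we do not decide whether $\HH^{4,-2}(\bbD_n)$ vanishes. Our results
concern the quasi-hereditary arc algebras, and not Khovanov's original algebras.

\section{Intersection cohomology modules}

Let $G$ be a connected reductive group, $P\neq G$ a parabolic subgroup and
$X=G/P$, of dimension $d$. We write $X_\lambda$, $\lambda\in\Lambda$, for the
Schubert varieties and $\ell(\lambda)$ for their dimensions. The index of the
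point is $\emptyset$ and the index of $X$ is $\top$.

Let $C=H^\bullet(X,\bbC)$ and $\frm=C^{>0}$. We fix an ample class $h\in C^2$
and a non-zero class $\omega\in C^{2d}$. The degree of a homogeneous element $x$
is denoted by $|x|$.

Let $M_\lambda$ be the intersection cohomology of $X_\lambda$, shifted so as to
lie in the degrees $-\ell(\lambda),-\ell(\lambda)+2,\ldots,\ell(\lambda)$. It is
a graded $C$-module, and $M_\top$ is $C$ up to a shift. By the hard Lefschetz
theorem, $h^j:M_\lambda^{-j}\to M_\lambda^j$ is bijective for $j\geq0$. We put
\[
M=\bigoplus_{\lambda\in\Lambda}M_\lambda,\qquad E=\End_C(M),\qquad
k=\bigoplus_{\lambda\in\Lambda}\bbC e_\lambda ,
\]
where $e_\lambda$ is the projection onto $M_\lambda$. The action of $C$ on $M$
embeds $C$ in the center of $E$.

\begin{theorem}[\cite{So,Gi,BGS}]\label{koszul}
The graded algebra $E$ is the Ext algebra of the sum of the intersection
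cohomology sheaves of the $X_\lambda$. It is Koszul, with $E^0=k$. Its Koszul
dual $A=\Ext^\bullet_E(k,k)$ is finite dimensional. The category of finite
dimensional $A$-modules is equivalent to the category of Schubert-constructible
perverse sheaves on $X$, and to the principal block of the parabolic category
$\mathcal O$ attached to $P$.
\end{theorem}

In particular, $E$ is generated over $k$ by the morphisms of degree one, subject
to quadratic relations. Taking adjoints for the intersection pairings identifies
$E$ with its opposite algebra.

\subsection{Dyck strips}

Let $X=\Gr(m,m+n)$. Then $\Lambda$ is the set of partitions inside an
$m\times n$ rectangle. We draw them rotated by $45^\circ$, growing upwards. A
\emph{Dyck strip} is a ribbon whose two end boxes are at the same height and
which has no higher box. A partition of a skew shape into Dyck strips is of
\emph{type 1} if the following holds for any two of its strips $D$ and $D'$: if
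$D'$ contains the box North of one box of $D$, then it contains the box North of
every box of $D$.

\begin{theorem}[\cite{Pa}]\label{patimo}
If $\lambda/\nu$ is a Dyck strip $D$, there are morphisms
$f_D:M_\nu\to M_\lambda$ and $g_D:M_\lambda\to M_\nu$ of degree one. For a
partition $\mathbf P$ of type 1 of a skew shape $\lambda/\nu$, let
$f_{\mathbf P}:M_\nu\to M_\lambda$ and $g_{\mathbf P}:M_\lambda\to M_\nu$ be the
composites of the morphisms attached to its strips, in a fixed order in which
the strips can be added to $\nu$. Then the morphisms
$f_{\mathbf P}\circ g_{\mathbf Q}$, with $\mathbf P$ and $\mathbf Q$ of type 1
and sharing the inner shape $\nu$, form a basis of $E$.
\end{theorem}

The result in \cite{Pa} is torus equivariant. We obtain the version above by
setting the equivariant parameters to zero.

\subsection{Hochschild cohomology and deformations}

For a graded algebra, $\HH^{p,q}$ denotes the Hochschild cohomology of cochains
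with $p$ arguments that raise the degree by $q$. For $A$ and $E$ it can be
computed with normalized cochains relative to $k$. The degrees occurring in
$e_\lambda Ee_\nu$ and $e_\lambda Ae_\nu$ have the parity of
$\ell(\lambda)+\ell(\nu)$. Hence there are no such cochains for odd $q$, and it
does not matter whether Koszul signs are used.

\begin{theorem}\label{standard}
\begin{enumerate}[i)]
\item \textup{(\cite{Ka}, see also \cite{ST})} If $\HH^{i,2-i}(A)=0$ for all
$i\geq3$, then $A$ is intrinsically formal.
\item \textup{(\cite{Ke}, see also \cite{BW})} We have
$\HH^{p,q}(A)\cong\HH^{p+q,-q}(E)$. In particular
$\HH^{w+2,-w}(A)\cong\HH^{2,w}(E)$.
\end{enumerate}
\end{theorem}

The second part holds because the Koszul bimodule resolutions compute both sides
by the same complex $\bigoplus e_\lambda Ae_\nu\otimes e_\nu Ee_\lambda$.

\begin{definition}
Let $w>0$. A \emph{deformation of weight $w$} of $E$ is an associative product
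$*$ on $E$ such that $x*y=xy$ whenever $x$ or $y$ lies in $k$, and
\[
x*y\in xy+\mu(x,y)+E^{>|x|+|y|+w}
\]
for homogeneous $x,y$, where $\mu$ is a bilinear map of degree $w$. We call the
deformation \emph{skew} if $\mu(z,z')\neq\mu(z',z)$ for some homogeneous central
elements $z,z'$ of $E$.
\end{definition}

The next proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{criterion}
Assume that $*$ is a skew deformation of weight $w$. Then $(E,*)\not\cong E$ and
$\HH^{w+2,-w}(A)\neq0$. Moreover, the dg algebra computing
$\Ext^\bullet_{(E,*)}(k,k)$ has cohomology $A$ and is not formal.
\end{prop}

\section{Deforming the morphisms between intersection cohomology modules}

\subsection{Structure of the proof}

Let $a$ be the smallest integer with $\dim C^{2a}\geq2$, and let $a=d$ if there
is none. Thus $C^{2j}=\bbC h^j$ for $j<a$. If $a<d$, then $a\leq d/2$ by
Poincar\'e duality.

\begin{theorem}\label{main}
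\begin{enumerate}[i)]
\item We have $\HH^{i,2-i}(A)=0$ whenever $i\geq3$ and $i>2d-2a$.
\item If $d-a\geq2$, then $\HH^{i,2-i}(A)\neq0$ for $i=2d-2a$.
\item The algebra $A$ is intrinsically formal if and only if $d-a\leq1$. This
holds if and only if the Schubert varieties of $X$ form a chain or
$X\cong\bbP^1\times\bbP^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Proposition~\ref{construction} we construct a skew deformation of weight
$2d-2a-2$ when $d-a\geq2$. By Proposition~\ref{criterion}, this gives ii) and
shows that $A$ is not intrinsically formal in that case.

In Proposition~\ref{rigid} we show that $\HH^{2,w}(E)=0$ for all positive
$w>2d-2a-2$. By Theorem~\ref{standard}, this gives i) and shows that $A$ is
intrinsically formal when $d-a\leq1$.

Finally, $a=d$ means that the Schubert varieties form a chain. If $a=d-1$, then
$a\leq d/2$ forces $d=2$ and $a=1$, so $X\cong\bbP^1\times\bbP^1$.
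\end{proof}

\begin{example}
Projective spaces, odd dimensional quadrics and the two five dimensional
varieties of type $G_2$ give intrinsically formal algebras. The following
varieties do not.
\[
\begin{array}{l|c|c|c}
X&d&a&\text{largest arity}\\ \hline
\Gr(m,m+n),\ m,n\geq2&mn&2&2mn-4\\
\OG(n,2n),\ n\geq4&n(n-1)/2&3&n(n-1)-6\\
\mathrm{LG}(n,2n),\ n\geq3&n(n+1)/2&3&n(n+1)-6\\
\text{quadric }Q^{2r},\ r\geq2&2r&r&2r\\
E_6/P_1&16&4&24\\
E_7/P_7&27&5&44\\
G/B,\ d\geq3&d&1&2d-2
\end{array}
\]
For $G/B$ we have $A\cong E$ \cite{So,BGS}. So for $d\geq3$ the Ext algebra of
the intersection cohomology sheaves on $G/B$ is not intrinsically formal.
\end{example}

\subsection{The construction of the deformation}\label{secconstr}

Assume that $d-a\geq2$ and put $w=2d-2a-2>0$. Choose
$\eta\in C^{2a}\setminus\bbC h^a$ and linear forms $\alpha,\gamma$ on $C$ such
that
\begin{itemize}
\item $\alpha$ vanishes outside degree $2$, and $\alpha(h)=1$;
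\item $\gamma$ vanishes outside degree $2a$, and $\gamma(\eta)=1$,
$\gamma(h^a)=0$.
\end{itemize}
Both forms vanish on $1$ and on $\frm^2$, and $\gamma(h)=0$. Note that
$\omega\in\frm^2$. We define a new product on $C$ by
\[
b\star c=bc+\alpha(b)\gamma(c)\,\omega .
\]
It has unit $1$. For $b,c,c'\in\frm$, both $(b\star c)\star c'$ and
$b\star(c\star c')$ equal $bcc'$, so it is associative. We call the resulting
algebra $C'$. It is not commutative, since
\begin{equation}\label{comm}
h\star\eta-\eta\star h=\omega .
\end{equation}

If $\lambda\neq\top$, then $\omega$ kills $M_\lambda$ for degree reasons. As
$C'/\bbC\omega=C/\bbC\omega$, we may regard $M_\lambda$ as a left $C'$-module.
Let
\[
E'=\End_{C'}\Big(C'\oplus\bigoplus_{\lambda\neq\top}M_\lambda\Big).
\]
Like $E$, this is a subalgebra of $\End_\bbC(M)$.

By Poincar\'e duality there is a class $\zeta\in C^{2d-2}$ with
$b\zeta=\alpha(b)\omega$ for all $b\in\frm$. We have $\gamma(\zeta)=0$ because
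$d-1>a$. Hence
\[
\tau:C\to C,\qquad\tau(c)=c-\gamma(c)\zeta ,
\]
is bijective, and it preserves $\frm$. We define a linear map $\Phi$ on $E$,
block by block:
\begin{itemize}
\item $\Phi(\varphi)=\varphi$ if the target of $\varphi$ is $M_\lambda$ with
$\lambda\neq\top$;
\item $\Phi(\varphi)=\tau\circ\varphi$ if $\varphi:M_\lambda\to M_\top$ with
$\lambda\neq\top$;
\item $\Phi$ sends multiplication by $c$ on $M_\top$ to the map
$b\mapsto b\star c$.
\end{itemize}

\begin{lemma}\label{phi}
The map $\Phi$ is a bijection from $E$ to $E'$. If $x\in E$ is homogeneous, then
$\Phi(x)-x$ is homogeneous of degree $|x|+w$.
\end{lemma}

\begin{proof}
On the $M_\lambda$ with $\lambda\neq\top$ the actions of $C$ and $C'$ agree. A
morphism out of $C$ or $C'$ is given by an arbitrary choice of the image of $1$.
This settles all blocks except those of the second kind.

Let $\lambda\neq\top$. The image of a $C$-linear or $C'$-linear map
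$M_\lambda\to C$ is killed by $\omega$, so it lies in $\frm$. For $b,c\in\frm$ we
have
\[
b\star\tau(c)=bc-\gamma(c)\,b\zeta+\alpha(b)\gamma(c)\,\omega=bc=\tau(bc).
\]
Therefore a linear map $\varphi:M_\lambda\to\frm$ is $C$-linear if and only if
$\tau\circ\varphi$ is $C'$-linear. This proves the first claim.

The map $\tau-\mathrm{id}$ has degree $w$. The map
$b\mapsto\alpha(b)\gamma(c)\omega$ has degree $2d-2=2a+w$, and for homogeneous
$c$ it vanishes unless $|c|=2a$. This proves the second claim.
\end{proof}

\begin{prop}\label{construction}
The product $x*y=\Phi^{-1}(\Phi(x)\Phi(y))$ is a skew deformation of $E$ of
weight $w=2d-2a-2$.
\end{prop}

\begin{proof}
The map $\Phi$ fixes each $e_\lambda$ and preserves the blocks, so $x*y=xy$ if
$x$ or $y$ lies in $k$. Let $x,y$ be homogeneous. By Lemma~\ref{phi}, all
components of $\Phi(x)\Phi(y)-\Phi(xy)$ have degree at least $|x|+|y|+w$. Since
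$\Phi$ preserves the component of lowest degree, the same is true of $x*y-xy$.
So $*$ is a deformation of weight $w$.

On $e_\top Ee_\top=C$ the product $*$ is the opposite of $\star$. By
\eqref{comm}, the central elements $h$ and $\eta$ satisfy
$e_\top(\mu(\eta,h)-\mu(h,\eta))=\omega e_\top\neq0$.
\end{proof}

\subsection{Morphisms of degree one}

We now see what the deformation does to the relations of $E$. We keep the
notation of \S\ref{secconstr} and assume that $P$ is maximal. Let $X_u$ be the
unique Schubert divisor, and let $1_u\in M_u$ be its unit class.

The morphisms $M_\top\to M_\lambda$ of degree one correspond to the elements of
$M_\lambda^{1-d}$. So up to a scalar there is only one, namely
$g:M_\top\to M_u$, $c\mapsto c1_u$. Dually, the only morphism of degree one with
target $M_\top$ is the Gysin map $f:M_u\to M_\top$. Hence $\Phi$ replaces $f$ by
$\tau\circ f$ and fixes all the other generators.

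Let $\mathrm{Rel}$ be the kernel of $E^1\otimes_kE^1\to E^2$. For
$r=\sum x_j\otimes y_j\in\mathrm{Rel}$, let $\kappa(r)$ be the coefficient of
$g\otimes f$ in $r$, and put $\Phi(r)=\sum\Phi(x_j)\Phi(y_j)$. Define
$\psi\in\End_\bbC(M_u)$ by
\[
\psi(v)=\gamma(f(v))\,\zeta1_u .
\]

\begin{prop}\label{relation}
We have $\Phi(r)=-\kappa(r)\psi$ for all $r\in\mathrm{Rel}$, and neither
$\kappa$ nor $\psi$ is zero. The map $\psi$ is a composite of $C$-linear maps
$M_u\to M_\emptyset\to M_u$, of degrees $d+1-2a$ and $d-1$ respectively.
\end{prop}

\begin{proof}
Let $x,y$ be composable generators. If the middle vertex is not $\top$ and $xy$
is not a loop at $\top$, then $\Phi(x)\Phi(y)=\Phi(xy)$ by the definition of
$\Phi$. The only loop of length two at $\top$ is $f\circ g$. It sends $1$ to the
class of $X_u$, which is non-zero, so it occurs in no relation. The only path
with middle vertex $\top$ is $g\circ f$, and $\Phi(g)\Phi(f)=g\tau f=gf-\psi$.
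This gives the formula.

The products of elements of $k$ and $\Phi(E^1)$ span $E'$, because their
components of lowest degree span $E$. If $\kappa$ or $\psi$ were zero, we would
obtain a surjection of algebras $E\to E'$. It would be an isomorphism, against
Propositions~\ref{criterion} and~\ref{construction}.

The form $\gamma\circ f$ kills $\frm M_u$, since $f(\frm M_u)\subset\frm^2$. The
vector $\zeta1_u$ is killed by $\frm$. So they define $C$-linear maps to and
from the trivial module $M_\emptyset$, and these have the stated degrees.
\end{proof}

Now let $X=\Gr(m,m+n)$ with $m,n\geq2$. Then $u$ is the rectangle without its
top corner, and $f,g$ are, up to scalars, the morphisms attached to that corner.
Let $\mathbf U$ be the partition of $u$ into single boxes. Let $\mathbf Q$ be
the partition consisting of the strip of three boxes just below the missing
corner and of single boxes elsewhere (Figure~\ref{fig}).

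\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,rotate=45]
\fill[gray!30] (1,1)--(3,1)--(3,2)--(2,2)--(2,3)--(1,3)--cycle;
\draw (0,0) grid (3,1);
\draw (0,0) grid (1,3);
\draw[thick] (1,1)--(3,1)--(3,2)--(2,2)--(2,3)--(1,3)--cycle;
\draw[dashed] (2,3)--(3,3)--(3,2);
\end{tikzpicture}
\caption{The Dyck partition $\mathbf Q$ for $m=n=3$.}\label{fig}
\end{figure}

\begin{cor}\label{dyck}
There is a scalar $c\neq0$ such that $E'$ is presented over $k$ by one pair of
generators $f_D,g_D$ for each skew shape that is a Dyck strip, the relations
\[
r+c\,\kappa(r)\,f_{\mathbf U}\circ g_{\mathbf Q}=0\qquad(r\in\mathrm{Rel}),
\]
and the vanishing of all paths of length greater than $2mn$.
\end{cor}

\begin{proof}
Here $a=2$, and $u$ has $d-1$ boxes. By Theorem~\ref{patimo}, the morphisms
$M_\emptyset\to M_u$ of degree $d-1$ are spanned by $f_{\mathbf U}$. The
morphisms $M_u\to M_\emptyset$ of degree $d-3$ have a basis indexed by the
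partitions of $u$ of type 1 with one strip of three boxes and otherwise single
boxes. In such a partition no box of $u$ lies North of a box of the long strip.
So the box North of its middle box can be added to $u$, and the partition is
$\mathbf Q$. By Proposition~\ref{relation} we get
$\psi=c\,f_{\mathbf U}\circ g_{\mathbf Q}$ with $c\neq0$.

This composite avoids the vertex $\top$, so $\Phi$ fixes all its factors. Thus
the relations hold in $E'$, and the algebra they define surjects onto $E'$.
Filter that algebra by the length of paths. The correction term has length
$2d-4>2$, so the associated graded algebra is a quotient of $E$. As
$\dim E=\dim E'$, the surjection is an isomorphism.
\end{proof}

\subsection{Rigidity in high weight}

In this subsection $X$ is arbitrary.

\begin{prop}\label{rigid}
If $w>0$ and $w>2d-2a-2$, then $\HH^{2,w}(E)=0$.
\end{prop}

\begin{proof}
Let $\mu$ be a cocycle of degree $w$, normalized relative to $k$. Let
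$E_\eps=E\oplus\eps E$ with product $xy+\eps\mu(x,y)$, where $\eps^2=0$ and
$|\eps|=-w$. This is a graded algebra. Put
\[
C_\eps=e_\top E_\eps e_\top,\qquad N_\lambda=e_\lambda E_\eps e_\top .
\]
These are free over $\bbC[\eps]$, and they reduce modulo $\eps$ to $C$ and to
$M_\lambda$. We grade $N_\lambda$ so that its reduction has the grading of
$M_\lambda$. We show that the algebra $C_\eps$ and the $C_\eps$-modules
$N_\lambda$ are trivial deformations.

\emph{The algebra.} Complete $h$ to a minimal system $h,y_1,\ldots,y_r$ of
homogeneous generators of $C$. Then $|y_j|\geq2a$. There is no polynomial
relation of degree at most $2a$ among the generators, by minimality and because
$h^a\neq0$. Choose homogeneous lifts to $C_\eps$.

A homogeneous element of $\eps C_\eps$ of degree $j\geq2a+2$ lies in
$\eps C^{j+w}$, which is zero since $j+w>2d$. This applies first to the
commutators of the lifts, and then to the relations of $C$ evaluated on the
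lifts. So the lifts define an algebra section $C\to C_\eps$, and
$C_\eps\cong C[\eps]$.

\emph{The modules.} We have $N_\top=C_\eps$. Let $\lambda\neq\top$. By hard
Lefschetz, $M_\lambda$ has a basis made of strings $v,hv,\ldots,h^jv$ with
$|v|=-j$ and $h^{j+1}v=0$. Choose a homogeneous lift $\tilde v\in N_\lambda$ of
each $v$. Then $h^{j+1}\tilde v=\eps v'$ with $v'\in M_\lambda^{j+2+w}$. By hard
Lefschetz again, $v'=h^{j+1}v''$ with $v''\in M_\lambda^{-j+w}$. Replacing
$\tilde v$ by $\tilde v-\eps v''$, we may assume that $h^{j+1}\tilde v=0$.

The lifted strings identify $N_\lambda$ with $M_\lambda[\eps]$ compatibly with
the action of $h$. Each $y_j$ then acts as $y_j+\eps\rho_j$, where $\rho_j$ is
an endomorphism of $M_\lambda$ of degree
\[
|y_j|+w\geq2a+w>2d-2\geq2\ell(\lambda).
\]
Hence $\rho_j=0$, and $N_\lambda\cong M_\lambda[\eps]$ as a $C[\eps]$-module.

It follows that left multiplication on $E_\eps e_\top\cong M[\eps]$ defines a
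homomorphism of graded $\bbC[\eps]$-algebras
\[
E_\eps\to\End_{C[\eps]}(M[\eps])=E[\eps]
\]
which is the identity modulo $\eps$. Thus $\mu$ is a coboundary.
\end{proof}

\section{Hochschild cohomology of arc algebras}\label{secarc}

We now turn to the arities below the largest one.

\begin{theorem}\label{arc}
Let $i\geq3$.
\begin{enumerate}[i)]
\item Let $m,n\geq2$. Then $\HH^{i,2-i}(K_m^n)\neq0$ if and only if $i$ is even
and $i\leq2mn-4$.
\item Let $n\geq4$. Then $\HH^{i,2-i}(\bbD_n)\neq0$ if $i$ is even and
$6\leq i\leq n(n-1)-6$. The group vanishes if $i$ is odd or $i>n(n-1)-6$.
\end{enumerate}
Each non-vanishing statement is witnessed by a skew deformation of weight $i-2$,
and hence by a non-formal dg algebra.
\end{theorem}

The proof needs two lemmas. Let $R$ be the symmetric algebra on the characters
of a maximal torus, placed in degree $2$. Let $W$ and $W_P$ be the Weyl groups
of $G$ and $P$, so that $C=R^{W_P}/(R^W_+)$. A $W$-invariant derivation $\theta$
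of $R$ of positive degree induces a derivation of $C$, denoted by the same
letter.

\subsection{Deformations from vector fields}

\begin{lemma}\label{twist}
Let $\theta$ be a $W$-invariant homogeneous derivation of $R$ of positive
degree, let $c\in C$ be homogeneous, and put $w=|\theta|+|c|$. Then $E$ has a
deformation of weight $w$ such that
\[
\mu(z,z')=\frac{|z|}{w}\,c\,z\,\theta(z')\qquad\text{for homogeneous }z,z'\in C.
\]
\end{lemma}

\begin{proof}
By the decomposition theorem, $M_\lambda$ is up to a shift a direct summand of
the cohomology
\[
\bbC\otimes_RR\otimes_{R^{s_1}}R\otimes\cdots\otimes_{R^{s_l}}R
\]
of a Bott--Samelson resolution of $X_\lambda$, where $C$ acts through the last
factor. The derivation $\theta$ preserves $R_+$ and each $R^{s_j}$, so it acts
on this tensor product by the Leibniz rule. Projecting to the summand, we obtain
a linear endomorphism $\nabla_\lambda$ of $M_\lambda$ of degree $|\theta|$ with
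\[
\nabla_\lambda(bv)=\theta(b)v+b\nabla_\lambda(v)\qquad(b\in C,\ v\in M_\lambda).
\]
Let $\nabla=c\bigoplus_\lambda\nabla_\lambda$. Then $t(x)=\nabla x-x\nabla$
defines a derivation $t$ of $E$ of degree $w$. It kills $k$ and restricts to
$c\theta$ on $C$. It is nilpotent, so for homogeneous $x$ we can use the
binomial series to define
\[
x*y=x\cdot(1-t)^{-|x|/w}(y).
\]
This is the formula of \cite{CGG}, and we check that it is associative. Let
$x,y,z$ be homogeneous, with $|x|=pw$ and $|y|=qw$ for rational $p,q$. Let $t_2$
and $t_3$ denote the action of $t$ on the second and third factors of
$x\otimes y\otimes z$. Then $(x*y)*z$ and $x*(y*z)$ are obtained by applying the
operators
\[
\Big(1-\frac{t_2}{1-t_3}\Big)^{-p}(1-t_3)^{-p-q}
\qquad\text{and}\qquad
(1-t_2-t_3)^{-p}(1-t_3)^{-q}
\]
and multiplying the three factors. The two operators are equal.

Since $t$ kills $k$, the product $*$ is a deformation of weight $w$, with
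$\mu(x,y)=\frac{|x|}{w}\,x\,t(y)$.
\end{proof}

\subsection{Two intersection numbers}

For $\Gr(m,m+n)$ we take $G=GL_{m+n}$, $R=\bbC[x_1,\ldots,x_{m+n}]$ and
$p_j=x_1^j+\cdots+x_m^j$. For $\OG(n,2n)$ we take $G=SO_{2n}$,
$R=\bbC[x_1,\ldots,x_n]$ and $p_j=x_1^j+\cdots+x_n^j$. In the second case
$p_j=0$ in $C$ for even $j$. Let
\[
\theta_j=\sum_sx_s^{j+1}\frac{\partial}{\partial x_s},
\qquad\text{so that}\qquad\theta_j(p_l)=l\,p_{l+j}.
\]
This derivation has degree $2j$. It is $W$-invariant for all $j$ in the first
case, and for even $j$ in the second. In both cases $p_1$ spans $C^2$. For
$F\in C^{2j}$ we can therefore put
\[
\langle F\rangle=\int_Xp_1^{d-j}F\Big/\int_Xp_1^d .
\]

\begin{lemma}\label{numbers}
On $\Gr(m,m+n)$ with $m,n\geq2$, and on $\OG(n,2n)$ with $n\geq4$, we have
respectively
\[
\langle p_1p_3-p_2^2\rangle=-\frac{(m^2-1)(n^2-1)}{(d-1)(d-2)(d-3)},\qquad
\langle p_1p_5-p_3^2\rangle=\frac{d}{4(d-2)(d-4)(d-5)} .
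\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of the roots of the unipotent radical of $P$. The
operator $\partial(F)=\sum_{\sigma\in W/W_P}\sigma(F/\Pi)$ maps $R^{W_P}$ to
$R^W$ and lowers degrees by $2d$. In degree $2d$ it is a non-zero multiple of
$\int_X$. Let $j>0$ be such that $\theta_j$ is $W$-invariant, and let $F$ have
degree $2d-2j$. Then $\partial(F)=0$. Applying $\theta_j$ to this equation gives
\begin{equation}\label{parts}
\int_X\theta_j(F)=\int_XF\cdot\frac{\theta_j(\Pi)}{\Pi}.
\end{equation}

For the Grassmannian, $\Pi=\prod_{s\leq m<s'}(x_s-x_{s'})$. Put $r=n-m$. In $C$
we have
\[
\theta_1(\Pi)/\Pi=rp_1,\qquad\theta_2(\Pi)/\Pi=rp_2-p_1^2 .
\]
We apply \eqref{parts} to the pairs $(\theta_1,p_1^{d-1})$,
$(\theta_2,p_1^{d-2})$ and $(\theta_1,p_1^{d-3}p_2)$, and obtain
\[
(d-1)\langle p_2\rangle=r,\qquad
(d-2)\langle p_3\rangle=r\langle p_2\rangle-1,\qquad
(d-3)\langle p_2^2\rangle+2\langle p_3\rangle=r\langle p_2\rangle .
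\]
Hence
\[
(d-3)\langle p_1p_3-p_2^2\rangle=(d-1)\langle p_3\rangle-r\langle p_2\rangle
=\frac{r^2-(d-1)^2}{(d-1)(d-2)} .
\]
Since $d=mn$, we have $(d-1)^2-r^2=(m^2-1)(n^2-1)$.

For $\OG(n,2n)$, $\Pi=\prod_{s<s'}(x_s+x_{s'})$. In $C$ we have
\[
\theta_2(\Pi)/\Pi=-\tfrac12p_1^2,\qquad\theta_4(\Pi)/\Pi=-p_1p_3 .
\]
The pairs $(\theta_2,p_1^{d-2})$, $(\theta_4,p_1^{d-4})$ and
$(\theta_2,p_1^{d-5}p_3)$ give
\[
(d-2)\langle p_3\rangle=-\tfrac12,\qquad
(d-4)\langle p_5\rangle=-\langle p_3\rangle,\qquad
(d-5)\langle p_3^2\rangle+3\langle p_5\rangle=-\tfrac12\langle p_3\rangle .
\]
Hence
\[
(d-5)\langle p_1p_5-p_3^2\rangle=(d-2)\langle p_5\rangle+\tfrac12\langle p_3\rangle
=\frac{d}{4(d-2)(d-4)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arc}]
The vanishing statements follow from parity and from Theorem~\ref{main}.i).

For $K_m^n$, apply Lemma~\ref{twist} with $\theta=\theta_1$ and $c=p_1^j$, where
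$0\leq j\leq d-4$. Then $w=2j+2$ and
\[
\mu(p_1,p_2)-\mu(p_2,p_1)=\frac4w\,p_1^j\,(p_1p_3-p_2^2).
\]
This is non-zero by Lemma~\ref{numbers}, so the deformation is skew. The arity
$i=w+2$ takes all even values from $4$ to $2d-4$.

For $\bbD_n$, take $\theta=\theta_2$ and $c=p_1^j$, where $0\leq j\leq d-6$.
Then $w=2j+4$ and
\[
\mu(p_1,p_3)-\mu(p_3,p_1)=\frac6w\,p_1^j\,(p_1p_5-p_3^2)\neq0 .
\]
Now $i=w+2$ takes all even values from $6$ to $2d-6$. In both cases we conclude
by Proposition~\ref{criterion}.
\end{proof}

\appendix

\section{Appendix: From deformations to dg algebras}\label{app}

Here we prove Proposition~\ref{criterion}. Let $*$ be a skew deformation of
weight $w$, and write $E_*=(E,*)$. We denote centers by $Z(-)$.

\begin{lemma}\label{center}
The map $\mu$ defines a non-zero class in $\HH^{2,w}(E)$, and
$\dim Z(E_*)<\dim Z(E)$.
\end{lemma}

\begin{proof}
The component of weight $w$ of the associativity condition says that $\mu$ is a
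cocycle. A coboundary is symmetric on central elements, so $\mu$ is not a
coboundary.

The components of lowest degree of the elements of $Z(E_*)$ span a graded
subspace of $Z(E)$ of dimension $\dim Z(E_*)$. Let $z,z'$ be homogeneous central
elements of $E$ with $\mu(z,z')\neq\mu(z',z)$, and let $\tilde z\in z+E^{>|z|}$.
We have $\tilde zz'=z'\tilde z$. So the component of $\tilde z*z'-z'*\tilde z$
of degree $|z|+|z'|+w$ is $\mu(z,z')-\mu(z',z)\neq0$. Thus $z$ does not belong
to that subspace.
\end{proof}

Let $J=E^{>0}$, which is a nilpotent ideal for both products. Let $\Omega$ and
$\Omega_*$ be the duals of the reduced bar complexes of $E$ and $E_*$ relative
to $k$. They are dg algebras computing $\Ext^\bullet_E(k,k)$ and
$\Ext^\bullet_{E_*}(k,k)$. They have the same underlying algebra, whose part of
cohomological degree $p$ is the dual of $J^{\otimes_kp}$. The grading of $J$
gives a second grading $s$, with $s\geq p$.

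\begin{lemma}\label{cobar}
The dg algebra $\Omega$ is formal, and $H^\bullet(\Omega_*)\cong A$ as graded
algebras.
\end{lemma}

\begin{proof}
The differential of $\Omega$ preserves $s$. Since $E$ is Koszul, the cohomology
of $\Omega$ lies on the diagonal $s=p$. Projecting to the diagonal and dividing
by the boundaries gives a quasi-isomorphism of dg algebras $\Omega\to A$.

The differential of $\Omega_*$ is that of $\Omega$ plus terms which lower $s$.
So $s$ defines an increasing multiplicative filtration of $\Omega_*$, finite in
each degree, with associated graded dg algebra $\Omega$. The first page of the
spectral sequence is $A$, placed on the diagonal. The later differentials raise
$p$ and lower $s$, so they vanish. The filtration induced on each
$H^p(\Omega_*)$ has a single step, at $s=p$. Hence $H^\bullet(\Omega_*)$ is
isomorphic to its associated graded algebra $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
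By Lemmas~\ref{center} and~\ref{cobar} and Theorem~\ref{standard}.ii), it only
remains to show that $\Omega_*$ is not formal.

As $J$ is nilpotent, $\Omega_*$ is the cobar construction of a conilpotent
coalgebra, the dual of $E_*$. The twisted tensor product of $\Omega_*$ with this
coalgebra is a semifree resolution of the augmentation module $k$. It shows that
the endomorphism algebra of $k$ in the derived category $\mathcal D(\Omega_*)$
is $E_*$ or its opposite (this is bar--cobar duality, see \cite{Po}). The same
holds for $\Omega$ and $E$.

Assume that $\Omega_*$ is formal. By Lemma~\ref{cobar} it is connected to
$\Omega$ by quasi-isomorphisms. These induce an equivalence
$\mathcal D(\Omega_*)\simeq\mathcal D(\Omega)$ that is compatible with
cohomology. The image $N$ of $k$ has cohomology only in degree $0$, where it is
free of rank one over $k$.

Decompose $N^0=B\oplus H\oplus U$ as a $k$-module, where $B$ is the space of
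boundaries and $B\oplus H$ the space of cycles. Since $\Omega$ lies in
non-negative degrees and $\Omega^0=k$, both
\[
N'=H\oplus U\oplus N^{>0}\qquad\text{and}\qquad N''=U\oplus N^{>0}
\]
are dg submodules. The inclusion $N'\subset N$ is a quasi-isomorphism, $N''$ is
acyclic, and $N'/N''\cong k$. So $N\cong k$ in $\mathcal D(\Omega)$.

It follows that $E_*$ is isomorphic to $E$ or to its opposite. Their centers
then have the same dimension, which contradicts Lemma~\ref{center}.
\end{proof}

\begin{thebibliography}{CGG}

\bibitem[AS]{AS} M.~Abouzaid and I.~Smith, The symplectic arc algebra is formal,
\emph{Duke Math. J.} 165 (2016).

\bibitem[BW]{BW} S.~Barmeier and Z.~Wang, $A_\infty$ deformations of extended
Khovanov arc algebras and Stroppel's conjecture, arXiv:2211.03354.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality
patterns in representation theory, \emph{J. Amer. Math. Soc.} 9 (1996).

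\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, Highest weight categories arising
from Khovanov's diagram algebra III: category $\mathcal O$,
\emph{Represent. Theory} 15 (2011).

\bibitem[CGG]{CGG} V.~Coll, M.~Gerstenhaber and A.~Giaquinto, An explicit
deformation formula with noncommuting derivations, in \emph{Ring Theory 1989},
Israel Math. Conf. Proc. 1.

\bibitem[ES]{ES} M.~Ehrig and C.~Stroppel, Diagrammatic description for the
categories of perverse sheaves on isotropic Grassmannians,
\emph{Selecta Math.} 22 (2016).

\bibitem[Gi]{Gi} V.~Ginzburg, Perverse sheaves and $\bbC^*$-actions,
\emph{J. Amer. Math. Soc.} 4 (1991).

\bibitem[Gr]{Gr} E.~Grimont, A quiver presentation of the type D arc algebras
and intrinsic formality of $\bbD_4$, arXiv:2610.05259.

\bibitem[Ka]{Ka} T.~Kadeishvili, The structure of the $A(\infty)$-algebra, and
the Hochschild and Harrison cohomologies, \emph{Trudy Tbiliss. Mat. Inst.} 91
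(1988).

\bibitem[Ke]{Ke} B.~Keller, Derived invariance of higher structures on the
Hochschild complex, preprint (2003).

\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, Positive half of the Witt algebra
acts on triply graded link homology, \emph{Quantum Topol.} 7 (2016).

\bibitem[MS]{MS} C.~Y.~Mak and I.~Smith, Fukaya--Seidel categories of Hilbert
schemes and parabolic category $\mathcal O$, \emph{J. Eur. Math. Soc.} 24
(2022).

\bibitem[Pa]{Pa} L.~Patimo, Bases of the intersection cohomology of Grassmannian
Schubert varieties, arXiv:1908.11606.

\bibitem[Po]{Po} L.~Positselski, Two kinds of derived categories, Koszul
duality, and comodule-contramodule correspondence, \emph{Mem. Amer. Math. Soc.}
212 (2011).

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, Braid group actions on derived
categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001).

\bibitem[SY]{SY} A.~Skowro\'nski and K.~Yamagata, Socle deformations of
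self-injective algebras, \emph{Proc. London Math. Soc.} 72 (1996).

\bibitem[So]{So} W.~Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln
\"uber den Koinvarianten zur Weylgruppe, \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem[St]{St} C.~Stroppel, Schur--Weyl dualities and link homologies, in
\emph{Proceedings of the ICM (Hyderabad, 2010)}, Vol.~III.

\end{thebibliography}

\end{document}
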